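\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{2}

\title[Igusa's conjectures for weighted homogeneous polynomials]{A short proof of Igusa's conjectures for weighted homogeneous polynomials with isolated singularities}
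\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2026, Nguyen and Yasuda derived from the $p$-adic McKay correspondence a formula for Igusa's local zeta functions on embedded $\QQ$-resolutions. For weighted homogeneous polynomials with isolated singularities, they deduced the strong monodromy conjecture and, under a condition on the degree, Igusa's conjecture for exponential sums. In this paper we obtain both results from an elementary equidistribution lemma and Deligne's bound over finite fields, with no resolution of singularities. The condition on the degree disappears and the constant becomes explicit. We also reprove their formula by integrating over a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K$ be a number field and $f\in\cO_K[x_1,\dots,x_n]$. Let $L$ be a finite extension of $\QQ_p$ containing $K$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$ of cardinality $q$. For $y\in L^\times$ put $|y|=q^{-\ord y}$ and $\ac y=y\varpi^{-\ord y}$. Let $\chi$ be a character of $\cO^\times$, of order $d(\chi)$, and let $\psi$ be a character of $L$ that is trivial on $\cO$ but not on $\varpi^{-1}\cO$. For a subset $Y$ of $k^n$, for instance the set of $k$-points of a subscheme of $\AA^n_{\cO_K}$, let $U_Y$ be its preimage in $\cO^n$. The distribution of the values of $f$ modulo powers of $\varpi$ is recorded by Igusa's local zeta functions and by exponential sums:
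\[
\cZ_{f,Y,\chi}(s)=\int_{U_Y}\chi(\ac f(x))\,|f(x)|^s\,|dx|,
\qquad
E_{f,Y}(z)=\int_{U_Y}\psi(zf(x))\,|dx|.
\]
Here $\Re(s)>0$, $z\in L^\times$, and $\cO^n$ has volume $1$.

Igusa showed that $\cZ_{f,Y,\chi}$ is rational in $q^{-s}$ and that its poles govern the decay of $E_{f,Y}(z)$ for fixed $L$, provided that $0$ is the only critical value of $f$ (see \cite{Igusa,DenefBour}). Two conjectures concern large $p$. The strong monodromy conjecture predicts that the real parts of the poles are roots of the Bernstein--Sato polynomial $b_f$. Igusa's conjecture for exponential sums predicts that the decay is uniform in $L$ (see \cite{Igusa,CMN}).

\subsection{Main results}
Let $w=(w_1,\dots,w_n)$ be a tuple of positive integers. Assume that $f$ is $w$-weighted homogeneous of degree $d$ and has an isolated singularity, that is, the origin is its unique critical point in $\CC^n$. Put
\[
|w|=w_1+\dots+w_n,\qquad \sigma=|w|/d .
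\]
Let $\cE_\chi(s)=q^{s+1}-1$ if $\chi$ is trivial, and $\cE_\chi(s)=1$ otherwise.

\begin{maintheorem}\label{mthm1}
If $p$ is large enough in terms of $f$, then for all $Y$ and $\chi$ the poles of $\cE_\chi(s)\cZ_{f,Y,\chi}(s)$ are simple, and the set $A$ of real parts of poles of $\cZ_{f,Y,\chi}(s)$ satisfies:
\begin{enumerate}
\item $A=\emptyset$ if $d(\chi)\nmid d$;
\item $A\subset\{-\sigma\}$ if $d(\chi)\neq1$ and $d(\chi)\mid d$;
\item $A\subset\{-1,-\sigma\}$ if $d(\chi)=1$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{mthm2}
If $p$ is large enough in terms of $f$, then
\[
|E_{f,Y}(z)|\leq (d-1)^n\,|z|^{-\sigma}
\]
for all $Y$ and all $z$ with $\ord z\leq-2$. For $Y=k^n$ the bound is valid for all $z\in L^\times$.
\end{maintheorem}

Since $-1$ and $-\sigma$ are roots of $b_f$ (see \cite{BBV}), and since the exponent $\sigma$ is optimal (Remark \ref{sharp}), both conjectures hold for $f$.

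Main Theorem \ref{mthm1} is \cite[Main Theorem 1]{NY}. Main Theorem \ref{mthm2} contains \cite[Main Theorem 2]{NY}, which has an unspecified constant $c(n,w,d)$ and the extra hypothesis
\[
d\geq\kappa(w):=\max_{J\neq\emptyset,\ j\notin J}\operatorname{lcm}\bigl(\gcd(w_i)_{i\in J},\,w_j\bigr).
\]
To our knowledge, the statement without this hypothesis is new. The remaining main theorem of \cite{NY} is a formula for the zeta functions of an arbitrary polynomial on an embedded $\QQ$-resolution. We do not need it, but we give it a short proof as well (Main Theorem \ref{mthm3} in Section \ref{form}).

\subsection{Related works}
The closest work is that of Nguyen and Yasuda \cite{NY}. They extend the $p$-adic McKay correspondence to finite group schemes and twisted point counts, deduce their formula, and evaluate it on the strata of a weighted blowing-up. They then recover $E_{f,Y}$ from the coefficients of the zeta functions and estimate it stratum by stratum. The hypothesis $d\geq\kappa(w)$ enters in this last step. None of these steps is used here.

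Several of our ideas have older sources. The homogeneous case is due to Igusa \cite{Igusa}. For trivial $\chi$ and $Y=k^n$, Main Theorem \ref{mthm1} was proved for all $p$ by Z\'u\~niga-Galindo \cite{ZG}. We use the same weighted scaling as he does, while a single lemma replaces his iteration of the stationary phase formula.

For polynomials that are non-degenerate for their Newton polyhedron, Denef and Sperber \cite{DS} and Cluckers \cite{Cl} discard the pieces of $\cO^n$ on which the integrand oscillates. They bound the rest by sums over $k$ and an inequality between weights. We follow this plan with different pieces, for which non-degeneracy is unnecessary. Lemma \ref{finite} is, up to the value of the constant, a case of \cite[Theorem 7.4]{Cl}. Cluckers also makes $f$ homogeneous by a substitution, although a different one.

The counting fact behind Lemma \ref{weights} goes back to K.~Saito and Kouchnirenko (see condition (C2) in \cite[Section 2]{HK}). It is also standard that an isolated singularity stays isolated on the fixed space of a symmetry (see \cite[Section 3.1]{BI}). Versions of both facts are used in \cite{NY}. Inequality \eqref{age} is a case of the bound for minimal exponents in \cite[Proposition 2.1]{CDM}, and is close to the inequalities for ages in \cite{BI}. We prove it directly.

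Finally, Main Theorem \ref{mthm3} extends Denef's formula \cite{Denef91} and has a motivic precursor in \cite{LMVV}. Our proof is a summation over the lattice points of a cone, as in \cite{DH,BN}.

\subsection{The strategy and outline of the paper}
Section \ref{prep} fixes notations and states Deligne's bound, which is the only result beyond textbook facts that our proofs use. In Section \ref{cells} we cut $\cO^n\setminus\{0\}$ into boxes adapted to $w$, called cells, and show that the values of $f$ on each cell are uniformly distributed in a ball.

Section \ref{wiso} draws the consequences. Up to scaling there are finitely many cells, and this gives Main Theorem \ref{mthm1}. In $E_{f,Y}(z)$, every cell outside one box around the origin contributes zero. So $E_{f,Y}(z)$ is a power of $q$ times a single sum over $k$, and Main Theorem \ref{mthm2} follows by bounding the two factors. Section \ref{form} is independent of Sections \ref{cells} and \ref{wiso}.

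\section{Settings and Preliminaries}\label{prep}

\subsection{Basic definitions and notations}
A bar over an element of $\cO$ or $\cO[x]$ denotes reduction modulo $\varpi$. We write $\Supp f\subset\NN^n$ for the set of exponents occurring in $f$, and put
\[
r_i=w_i/d,\qquad r=(r_1,\dots,r_n).
\]
Thus $r\cdot\alpha=1$ for $\alpha\in\Supp f$, and $\sum r_i=\sigma$. As the origin is an isolated critical point, every variable occurs in $f$ and every monomial of $f$ has ordinary degree at least $2$. In particular $0<r_i<1$ and $d\geq2$. For $J\subset\{1,\dots,n\}$, let $f_J$ be the polynomial in $(x_i)_{i\in J}$ obtained by setting the other variables to $0$.

By the Nullstellensatz, the ideal of $\cO_K[x]$ generated by the $\partial_jf$ contains a non-zero integer times a power of $x_i$, for each $i$. So the following holds for large $p$, and we assume it until the end of Section \ref{wiso}:
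\begin{equation}\label{H}
\text{the origin is the only critical point of $\overline f$ over an algebraic closure of $k$.}
\end{equation}

\subsection{Exponential sums over finite fields}
\begin{thm}[{\cite[Th\'eor\`eme 8.4]{Deligne}}]\label{deligne}
Let $Q\in k[y_1,\dots,y_n]$ have degree $d$ prime to $p$. Suppose that its homogeneous part of degree $d$ defines a smooth hypersurface in $\PP^{n-1}_k$. Then for every non-trivial additive character $\Psi$ of $k$,
\[
\Bigl|\sum_{y\in k^n}\Psi(Q(y))\Bigr|\leq(d-1)^nq^{n/2}.
\]
\end{thm}

\section{Weighted cells}\label{cells}

Define the \emph{level} of $x\in\cO^n$ by $v(x)=\min_i\ord(x_i)/r_i$. For real $t\geq0$ we have the open subgroups
\[
B_t=\{v\geq t\}=\prod_{i=1}^n\varpi^{\lceil tr_i\rceil}\cO,
\qquad
B_t^+=\{v>t\}=\prod_{i=1}^n\varpi^{\lfloor tr_i\rfloor+1}\cO .
\]

\begin{defn}
A \emph{cell of level $t$} is a coset $a+B_t^+$ with $v(a)=t$.
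\end{defn}

The cells of level $t$ form a finite partition of $\{v=t\}=B_t\setminus B_t^+$, and only finitely many levels occur in a bounded interval. The cells of level $0$ are the non-zero residue classes modulo $\varpi$.

\begin{lem}\label{key}
Let $C=a+B_t^+$ be a cell of level $t$. Put $e=\lfloor t\rfloor+1$ and $D=f(a)+\varpi^e\cO$. Then $f$ carries the uniform probability measure on $C$ to the uniform probability measure on $D$.
\end{lem}

\begin{proof}
Extend $\ord$ to an algebraic closure of $L$, and choose $\lambda$ there with $\ord\lambda=t/d$. The point $b=(\lambda^{-w_i}a_i)_i$ is integral and has non-zero reduction. By \eqref{H}, some $\partial_jf(b)$ is a unit. Since $\partial_jf(a)=\lambda^{d-w_j}\partial_jf(b)$, we get
\begin{equation}\label{der}
\ord\partial_jf(a)=t-tr_j .
\end{equation}
The left side is an integer, so $t$ and $tr_j$ have the same fractional part. Thus, if we put $e_i=\lfloor tr_i\rfloor+1$ and $\varepsilon_i=e_i-tr_i>0$, then $t+\varepsilon_j=e$.

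Parametrize $C$ by $x_i=a_i+\varpi^{e_i}y_i$ with $y\in\cO^n$, and expand
\[
f(x)=f(a)+\sum_{\alpha\neq0}c_\alpha y^\alpha .
\]
A monomial $x^\gamma$ of $f$ contributes to $c_\alpha$ an integral multiple of $\prod_i a_i^{\gamma_i-\alpha_i}\varpi^{e_i\alpha_i}$. As $\ord a_i\geq tr_i$ and $r\cdot\gamma=1$, this gives
\[
\ord c_\alpha\geq t+\varepsilon\cdot\alpha .
\]
Hence every $c_\alpha$ has order greater than $t$, so at least $e$. The coefficient of $y_j$ has order exactly $e$, by \eqref{der}. The coefficient of any other monomial divisible by $y_j$ has order greater than $t+\varepsilon_j=e$. Therefore, when the $y_i$ with $i\neq j$ are fixed,
\[
\varpi^{-e}\bigl(f(x)-f(a)\bigr)=c+c'y_j+\varpi h(y_j),
\qquad c\in\cO,\quad c'\in\cO^\times,\quad h\in\cO[y_j].
\]
This map $\cO\to\cO$ preserves distances. So it permutes the residue classes modulo each power of $\varpi$, and preserves the Haar measure. Fubini's theorem finishes the proof.
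\end{proof}

\section{The poles and the exponential sums}\label{wiso}

\subsection{Proof of Main Theorem \ref{mthm1}}
For a measurable set $W\subset\cO^n$ put $\cZ_W=\int_W\chi(\ac f)|f|^s|dx|$, and let $R=\CC[q^s,q^{-s}]$. If $C$ is a cell, Lemma \ref{key} gives
\[
\cZ_C=q^e\vol(C)\int_D\chi(\ac y)|y|^s|dy| .
\]
If $0\notin D$, then $|y|$ is constant on $D$ and the integral lies in $R$. If $0\in D$, the integral is $0$ for non-trivial $\chi$, and is $(1-q^{-1})q^{-e(s+1)}/(1-q^{-s-1})$ for trivial $\chi$. In every case $\cE_\chi\cZ_C\in R$.

The set $U_Y$ consists of finitely many cells and possibly of $U=\varpi\cO^n=\{v>0\}$. So it remains to study $\cZ_U$. For non-zero $\lambda\in\cO$, the scaling $S_\lambda(x)=(\lambda^{w_i}x_i)_i$ gives
\[
\cZ_{S_\lambda U}=\chi(\ac\lambda)^d\,|\lambda|^{ds+|w|}\,\cZ_U .
\]
If $\lambda$ is a unit then $S_\lambda U=U$. So $\cZ_U=0$ unless $d(\chi)\mid d$, which proves (1). For $\lambda=\varpi$, the set $U\setminus S_\varpi U=\{0<v\leq d\}$ is a finite union of cells. Hence
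\[
(1-q^{-ds-|w|})\,\cE_\chi\,\cZ_U\in R .
\]
The zeros of the first factor are simple and have real part $-\sigma$, and the zeros of $q^{s+1}-1$ have real part $-1$. The other assertions follow.\qed

\subsection{Explicit formula for the exponential sums}
Let $\ord z=-m$ with $m\geq1$. Put
\begin{equation}\label{theta}
t=m-1,\qquad \theta_i=\lceil tr_i\rceil-tr_i\in[0,1),\qquad |\theta|=\sum_i\theta_i,\qquad J=\{i\mid\theta_i=0\}.
\end{equation}
Since $\theta\cdot\alpha=\sum_i\alpha_i\lceil tr_i\rceil-t$ for $\alpha\in\Supp f$, we have
\begin{equation}\label{integer}
\theta\cdot\alpha\in\NN\quad\text{for all }\alpha\in\Supp f .
\end{equation}
This number is $0$ exactly when $x^\alpha$ is a monomial of $f_J$. Let $\Psi$ be the non-trivial character of $k$ given by $\Psi(\overline y)=\psi(z\varpi^ty)$.

\begin{prop}\label{explicit}
Suppose that $m\geq2$ or $Y=k^n$. If $0\notin Y$, then $E_{f,Y}(z)=0$. If $0\in Y$, then
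\[
E_{f,Y}(z)=q^{-t\sigma-|\theta|-\#J}\sum_{y\in k^J}\Psi\bigl(\overline{f_J}(y)\bigr),
\]
where the sum is $1$ if $J=\emptyset$.
\end{prop}

\begin{proof}
A cell of level less than $t$ has $e\leq t$, so $y\mapsto\psi(zy)$ is non-trivial on $\varpi^e\cO$. By Lemma \ref{key}, the integral of $\psi(zf)$ over such a cell vanishes. When these cells are removed from $U_Y$, what remains is empty if $0\notin Y$, and is $B_t$ if $0\in Y$.

The box $B_t$ has volume $q^{-t\sigma-|\theta|}$ and is parametrized by $x_i=\varpi^{\lceil tr_i\rceil}y_i$ with $y\in\cO^n$. For $\alpha\in\Supp f$ we have $x^\alpha=\varpi^{t+\theta\cdot\alpha}y^\alpha$. So $f(x)\equiv\varpi^tf_J(y)$ modulo $\varpi^m$, and $\psi(zf(x))=\Psi(\overline{f_J}(\overline y))$. Integrating over $y$ gives the formula.
\end{proof}

\subsection{Two auxiliary results}
The first lemma bounds the sum in Proposition \ref{explicit}, and the second one controls the power of $q$.

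\begin{lem}\label{finite}
If $p$ is large enough in terms of $f$ and $w$, then for every non-trivial additive character $\Psi$ of $k$,
\[
\Bigl|\sum_{x\in k^n}\Psi(\overline f(x))\Bigr|\leq(d-1)^nq^{n/2}.
\]
\end{lem}

\begin{proof}
Let $V$ be the space of tuples $P=(P_1,\dots,P_n)$, where $P_i\in\CC[y_1,\dots,y_n]$ is a form of degree $w_i$. Then $f\circ P$ is a form of degree $d$. We claim that for general $P$ it has no non-zero critical point.

Fix $y\neq0$; after a linear change of variables, $y=(1,0,\dots,0)$. The entries of the vectors $x=P(y)$ and $\xi_l=\partial_lP(y)$, $2\leq l\leq n$, are $n^2$ distinct coefficients of $P$. If $y$ is critical for $f\circ P$, then Euler's identity and the chain rule give
\[
f(x)=0,\qquad \nabla f(x)\cdot\xi_l=0\quad(2\leq l\leq n).
\]
The locus $x=0$ has codimension $n$ in $V$. Outside it $\nabla f(x)\neq0$, so there the equations impose $1+(n-1)=n$ conditions. As $[y]$ ranges over $\PP^{n-1}$, the bad tuples $P$ thus form a set of dimension at most $\dim V-1$. This proves the claim.

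Integer points are Zariski dense in $V$, so we can fix a good $P$ with integer coefficients. For large $p$ we have $p\nmid d$ and, by the Nullstellensatz, $\overline f\circ\overline P$ defines a smooth hypersurface in $\PP^{n-1}_k$. By translation invariance,
\[
\sum_{x\in k^n}\Psi(\overline f(x))=q^{-n}\sum_{x\in k^n}\ \sum_{y\in k^n}\Psi\bigl(\overline f(x+\overline P(y))\bigr).
\]
For each $x$, the polynomial $\overline f(x+\overline P(y))$ in $y$ has degree $d$ and leading form $\overline f\circ\overline P$. So Theorem \ref{deligne} bounds each inner sum by $(d-1)^nq^{n/2}$.
\end{proof}

\begin{lem}\label{weights}
If $\delta\in\RR^n$ satisfies $\delta\cdot\alpha\geq0$ for all $\alpha\in\Supp f$, then $\sum_i\delta_i\geq0$.
\end{lem}

\begin{proof}
Let $\tau>0$ and $I=\{i\mid\delta_i\leq-\tau\}$. On the coordinate subspace $\CC^I$, the common zero set of the $\partial_jf$ is one point. So at least $\#I$ of them do not vanish identically on $\CC^I$. For each such $j$, the polynomial $f$ has a monomial $x_jx^\beta$ with $\beta$ supported in $I$, and $\beta\neq0$ because $f$ has no linear term. Then $\delta_j\geq-\delta\cdot\beta\geq\tau$. Hence
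\[
\#\{j\mid\delta_j\geq\tau\}\ \geq\ \#\{i\mid\delta_i\leq-\tau\}.
\]
Integrating over $\tau>0$ gives $\sum_j\max(\delta_j,0)\geq\sum_i\max(-\delta_i,0)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{mthm2}}
If $\ord z\geq0$, then $|E_{f,Y}(z)|\leq1\leq|z|^{-\sigma}$. So let $\ord z=-m\leq-1$, with the notations \eqref{theta}.

If $i\notin J$, then $\theta_i$ is not an integer. By \eqref{integer}, $f$ has no monomial $x_ix^\beta$ with $\beta$ supported in $J$, so $\partial_if$ vanishes on $\CC^J$. Thus every critical point of $f_J$ is a critical point of $f$, and $f_J$ has an isolated singularity if $J\neq\emptyset$. Only finitely many sets $J$ occur, so for large $p$ Lemma \ref{finite} applies to all these $f_J$. Proposition \ref{explicit} then gives
\[
|E_{f,Y}(z)|\leq(d-1)^n\,q^{-(m-1)\sigma-|\theta|-\#J/2}.
\]
As $|z|=q^m$, it remains to show that
\begin{equation}\label{age}
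|\theta|+\tfrac12\#J\geq\sigma .
\end{equation}
Put $\theta_i'=1/2$ for $i\in J$ and $\theta'_i=\theta_i$ for $i\notin J$, and let $\alpha\in\Supp f$. If $x^\alpha$ is a monomial of $f_J$, then $\theta'\cdot\alpha\geq1$ because $x^\alpha$ has degree at least $2$. Otherwise $\theta'\cdot\alpha\geq\theta\cdot\alpha\geq1$ by \eqref{integer}. Since $r\cdot\alpha=1$, Lemma \ref{weights} applies to $\delta=\theta'-r$ and gives \eqref{age}.

Finally, the lower bound on $p$ can be taken independent of $w$. Indeed, if $r'$ comes from another system of weights for $f$, then Lemma \ref{weights} for $\delta=\pm(r-r')$ shows that it gives the same $\sigma$. So it is enough to treat one system for which $d$ is minimal.\qed

\begin{remark}\label{sharp}
Let $0\in Y$ and $m=2+ld$ with $l\in\NN$. Then $J=\emptyset$ and $\theta_i=1-r_i$, so Proposition \ref{explicit} gives $E_{f,Y}(z)=q^{2\sigma-n}|z|^{-\sigma}$. Hence the exponent $\sigma$ cannot be increased for any $L$ satisfying \eqref{H}.
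\end{remark}

\begin{remark}
The local variants in \cite[Section 5]{NY} follow too. Let $F=f+g$, where all monomials of $g\in\cO[x]$ have $w$-degree greater than $d$. On a cell of level $t>0$ we have $\ord g(a)>t$, and $g$ contributes to $c_\alpha$ only terms of order greater than $t+\varepsilon\cdot\alpha$. So Lemma \ref{key} holds for $F$ with the same ball $D$. Thus $F$ and $f$ have the same zeta functions and exponential sums for $Y=\{0\}$.
\end{remark}

\section{The formula on embedded $\QQ$-resolutions}\label{form}

\subsection{Set up}
In this section $f\in\cO[x_1,\dots,x_n]$ is any non-zero polynomial. We assume that $\chi$ is trivial on $1+\varpi\cO$, so that it induces a character $\overline\chi$ of $k^\times$.

Let $G=\prod_j\mu_{d_j}$, with $p\nmid d_j$, be a subgroup scheme of $\GG_{m,\cO}^n$, acting on $\AA^n_\cO$ by $x_i\mapsto x_i\prod_j\zeta_j^{\alpha_{ij}}$. Consider the lattice
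\[
\Lambda=\ZZ^n+\sum_j\ZZ\cdot\frac{(\alpha_{1j},\dots,\alpha_{nj})}{d_j}.
\]
Its dual $\Lambda^\vee\subset\ZZ^n$ has index prime to $p$ and consists of the exponents of the invariant Laurent monomials. So the quotient of $\AA^n_\cO$ by $G$ is
\[
A_G=\Spec\cO[x^\beta\mid\beta\in\Lambda^\vee\cap\NN^n].
\]
Let $\rho:\AA^n_\cO\to A_G$ be the quotient map, and $o\in A_G(k)$ the image of the origin $0\in\AA^n(k)$. We write $dx=dx_1\wedge\dots\wedge dx_n$ and $dx/x=dx/(x_1\cdots x_n)$.

Let $\pi:X\to\AA^n_\cO$ be a proper birational morphism with $X$ integral. Suppose that for each $b\in X(k)$ we are given a group $G$ as above and an \'etale $\cO$-morphism $\phi$ from a neighbourhood of $o$ in $A_G$ to $X$, with $\phi(o)=b$, such that $h=\pi\circ\phi\circ\rho$ satisfies
\begin{equation}\label{chart}
f\circ h=u\,x^N,\qquad h^*(dx)=u'\,x^\nu\,\frac{dx}{x}.
\end{equation}
Here $N\in\NN^n$, $\nu\in\NN_{>0}^n$, and $u,u'$ are units of the local ring of $\AA^n_\cO$ at $0\in\AA^n(k)$. All these data depend on $b$.

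An embedded $\QQ$-resolution with $\QQ$-good reduction and a choice of good data, in the sense of \cite[Section 2.4]{NY}, provides such charts by definition. There $(G,N,\nu)$ is constant on each stratum $\overline Z_e$ of the special fibre, and $\overline u(0)$ is denoted by $\mathfrak u_e(b)$.

\subsection{The explicit formula}

\begin{maintheorem}\label{mthm3}
In the above situation,
\[
\cZ_{f,Y,\chi}(s)=\sum_b\overline\chi(\overline u(0))
\Biggl(\sum_{\gamma\in\Lambda\cap[0,1)^n}q^{\gamma\cdot(Ns+\nu)}\Biggr)
\prod_{i=1}^n\frac{(q-1)\,q^{-N_is-\nu_i}}{q\,(1-q^{-N_is-\nu_i})},
\]
where $b$ runs over the points of $X(k)$ with $\pi(b)\in Y$ and $N\in d(\chi)\Lambda^\vee$.
\end{maintheorem}

\begin{proof}
Since $\pi$ is proper and birational, it induces a bijection $X(\cO)\to\cO^n$ outside null sets. We pull the integral back to $X(\cO)$ and split it according to the reduction $b\in X(k)$. By Hensel's lemma, $\phi$ identifies the points reducing to $b$ with the points of $A_G(\cO)$ reducing to $o$.

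The functions $ux^N$ and $u'x^\nu$ in \eqref{chart} are $G$-invariant, so their Taylor series have exponents in $\Lambda^\vee$. Hence $N,\nu\in\Lambda^\vee$, and $u,u'$ are units on $A_G$ at $o$. A basis of $\Lambda^\vee$ gives coordinates $y_1,\dots,y_n$ on the dense torus $T=\Spec L[\Lambda^\vee]$ of the generic fibre of $A_G$. We have $dy/y=\pm[\ZZ^n:\Lambda^\vee]\,dx/x$, and the index is a unit. So the contribution of $b$ is
\[
\overline\chi(\overline u(0))\int\chi(\ac x^N)\,|x^N|^s\,|x^\nu|\,\Bigl|\frac{dy}{y}\Bigr|,
\]
the integral being over the points of $T(L)$ that lie in $A_G(\cO)$ and reduce to $o$.

The group $T(L)=\Hom(\Lambda^\vee,L^\times)$ is the disjoint union of the cosets $\varpi^{\lambda}T(\cO)$ for $\lambda\in\Lambda$. Here $\varpi^\lambda$ is the homomorphism $\beta\mapsto\varpi^{\lambda\cdot\beta}$, and $T(\cO)=\Hom(\Lambda^\vee,\cO^\times)\simeq(\cO^\times)^n$. A point of this coset is integral and reduces to $o$ exactly when $\lambda\cdot\beta>0$ for all non-zero $\beta\in\Lambda^\vee\cap\NN^n$, that is, when $\lambda\in\RR_{>0}^n$. The integral is therefore
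\[
\Biggl(\sum_{\lambda\in\Lambda\cap\RR^n_{>0}}q^{-\lambda\cdot(Ns+\nu)}\Biggr)\int_{T(\cO)}\chi(x^N)\,|dy| .
\]
Write $x^N=\prod y_i^{l_i}$. By orthogonality, the last integral is $(1-q^{-1})^n$ if $d(\chi)$ divides every $l_i$, which means that $N\in d(\chi)\Lambda^\vee$. Otherwise it is $0$. Finally, each $\lambda$ in the sum is uniquely of the form $a-\gamma$ with $a\in\NN_{>0}^n$ and $\gamma\in\Lambda\cap[0,1)^n$, and all such pairs occur. Summing the geometric series in $a$ gives the formula.
\end{proof}

\begin{remark}
The condition $N\in d(\chi)\Lambda^\vee$ says that $d(\chi)$ divides all the $N_i$ and all the numbers $\eta_j=\sum_i\alpha_{ij}N_i/d_j$. The $\gamma$ are the vectors of fractional parts of $\bigl(-\sum_j\alpha_{ij}\upsilon_j/d_j\bigr)_i$ for $0\leq\upsilon_j<d_j$, so the sum over $\gamma$ is the factor $\Theta_{\overline Z_e,\chi}$ of \cite{NY}. Grouping the points $b$ by strata thus gives \cite[Main Theorem 3]{NY} in its original form.
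\end{remark}

\end{document}
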